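# Isospectral Riemann surfaces with prescribed covering spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely many sets of positive numbers are the covering spectra of mutually isospectral closed surfaces of constant negative curvature if and only if they are finite, nonempty, and have the same minimum. We also construct isospectral hyperbolic surfaces with distinct covering spectra in every genus g ≥ 4, and isospectral families of size g^{c log g} whose covering spectra are pairwise distinct. This answers a question of de Smit, Gornet and Sutton.

## 1. Introduction

Surfaces are connected and orientable, and *hyperbolic* means of curvature −1. Let X be a closed Riemannian surface. For x ∈ π₁X, let ℓ(x) be the least length of a loop freely homotopic to x. Let N_t(X) and N_{<t}(X) be the subgroups generated by the elements with ℓ(x) ≤ t and ℓ(x) < t, respectively. The covering spectrum of Sormani and Wei [SW] is given by (see [DGS1, §2])

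$$\operatorname{CovSpec}(X)=\{\,t/2 : N_t(X)\ne N_{<t}(X)\,\}.$$

### Previous results

De Smit, Gornet and Sutton showed that the Laplace spectrum does not determine the covering spectrum in dimensions at least three [DGS1]. In [DGS2] they constructed pairs of isospectral surfaces with distinct covering spectra in each genus 7n+1, n ≥ 1. Their metrics are chosen to collapse to graphs, and they ask whether the covering spectrum is a spectral invariant among Riemann surfaces, that is, in constant curvature. I know of no later improvement of their theorem and no answer to this question; compare [Pl].

Isospectral non-isometric hyperbolic surfaces exist in every genus g ≥ 4, by work of Buser and Brooks–Tse [Bu, BT]. To my knowledge none are known in genus 2 or 3. The largest known isospectral families have size g^{c log g} for a sequence of genera, and are due to Brooks, Gornet and Gustafson [BGG].

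### New results

Throughout the paper,

$$L=2\operatorname{arccosh}(7/2)=3.8496\ldots$$

**Theorem A.** *For sets A₁, …, A_N ⊂ (0,∞), the following are equivalent.*

1. *There are mutually isospectral closed surfaces X₁, …, X_N of constant negative curvature with CovSpec(X_i) = A_i for every i.*
2. *The sets A_i are finite and nonempty, and have the same minimum.*

*If the common minimum is L/2, the surfaces can be taken hyperbolic.*

For example, one of two isospectral hyperbolic surfaces can have a one-point covering spectrum while that of the other has arbitrarily many, arbitrarily large elements.

Some freedom of scale is necessary in Theorem A. On a hyperbolic surface, the primitive closed geodesics of length at most 2 arcsinh 1 are simple and pairwise disjoint [Bu, Ch. 4]. They cannot generate homology, so the covering spectrum never lies in (0, arcsinh 1].

**Theorem B.** *For every g ≥ 4 there are two isospectral closed hyperbolic surfaces of genus g with distinct covering spectra.*

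**Theorem C.** *For every n ≥ 2 there are 2^{n(n−1)} mutually isospectral closed hyperbolic surfaces, of some genus g ≤ 2n·8ⁿ, with pairwise distinct covering spectra. Their number is at least g^{(1/9−o(1)) log₂ g}.*

We make no claim about genus 2 or 3, and we do not control the genus in Theorem A. That theorem follows from a realization result, which takes the place in dimension two of the length-prescription theorem of [DGS1].

**Theorem D.** *Let G be a finitely presented group, let g₁, …, g_s ∈ G, and let ℓ₁, …, ℓ_s, R ≥ L. There are a closed hyperbolic surface Z and a surjection φ: π₁Z → G such that:*

1. *every closed geodesic of Z has length at least L, and ker φ is generated by elements of length exactly L;*
2. *each g_j is the image of an element of length ℓ_j;*
3. *if ℓ(x) ≤ R and φ(x) ≠ 1, then φ(x) is conjugate to a power of some g_j with ℓ_j ≤ ℓ(x).*

Taking s = 0, every finitely presented group is the quotient of the fundamental group of a closed hyperbolic surface by the normal closure of its shortest closed geodesics.

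To prove Theorem D, we encode G by a sparse system of curves, thicken the curves to a hyperbolic surface with boundary, and cap off the boundary. Thickening and capping were used to prescribe systoles in [SG]. Here we need caps that are themselves normally generated by systoles.

### Standard tools

**Sunada's theorem** ([Su]; [Bu, Ch. 11]). Let a cocompact Fuchsian group Γ act transitively on finite sets Ω₁ and Ω₂, with torsion-free point stabilizers Γ₁ and Γ₂. If each element of Γ has equally many fixed points on the two sets, then the surfaces ℍ²/Γ₁ and ℍ²/Γ₂ are isospectral. For Ω_i = G/H_i, with G a finite quotient of Γ, the hypothesis says that each conjugacy class of G meets H₁ and H₂ in equally many elements.

**The pentagon formula** [Bu, Ch. 2]. Take two orthogonal rays from a point of ℍ², and erect perpendicular lines to them at distances x and y from that point. If sinh x sinh y > 1, these lines are disjoint, and their distance d satisfies

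$$\cosh d=\sinh x\,\sinh y. \tag{1}$$

## 2. Caps

**Lemma 1.** *For all λ ≥ L and R > 0 there is a compact hyperbolic surface C, whose boundary is a single geodesic of length λ, such that:*

- *(a) every closed geodesic of C has length at least L;*
- *(b) π₁C is normally generated by closed geodesics of length L;*
- *(c) ∂C has an embedded collar of width R.*

*Proof.* **The model.** Let Y = ℍ²/Γ(3), where Γ(3) is the principal congruence subgroup. This is a sphere with four cusps, made of four ideal triangles arranged as the faces of a tetrahedron. Traces in Γ(3) are congruent to 2 modulo 9 (cf. [Sch]). So a closed geodesic of Y either has length L or has length at least 2 arccosh(11/2).

Hyperbolic conjugacy classes of PSL₂(ℤ) are represented by positive words in

$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\1&1\end{pmatrix},$$

which record the left and right turns of a geodesic through the ideal triangles. We have tr(UⁱVʲ) = ij+2 and tr((UV)²) = 7, and inserting letters in these words increases the trace. Hence the cyclic words of trace 7 are U⁵V, UV⁵ and (UV)². Only the last is ±I modulo 3.

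The geodesics of length L are therefore the three equators α, β, γ of the tetrahedron. Number the cusps so that these curves separate them as 12|34, 23|41 and 13|24, respectively. The curves α and β meet twice and cut Y into four discs, each containing one cusp.

In each face the three equators form an equilateral hyperbolic triangle, so they do not meet at right angles. A rotation of the tetrahedron preserves α and β and exchanges their two intersection points, so both intersections have the same angle θ ≠ π/2. The derivative of ℓ(β) under a twist along α is the sum of the cosines of the intersection angles [Ke]. Here it is 2 cos θ ≠ 0.

**The deformation.** The curve α cuts Y into two pairs of pants. Keeping ℓ(α) = L, replace cusps 1, 2, 3 by cone points of angle 2π/n, replace cusp 4 by a geodesic boundary of length λ/n, and change the twist along α by t. Call the resulting orbifold O_n(t).

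Its two pieces are doubles of hyperbolic polygons, which converge to the polygons for Y as n → ∞. Hence ℓ(β) converges to its value on Y twisted by t. By the intermediate value theorem, for large n there are t_n → 0 such that ℓ(β) = L on O_n = O_n(t_n). The 2L-neighbourhood of α in O_n maps to Y, respecting the markings, with bi-Lipschitz constant tending to 1.

Consider a closed geodesic of O_n, of length at most L, that is not a power of the boundary. It meets α ∪ β, because each complementary region has cyclic orbifold group generated by a peripheral loop. So it lies within 2L of α, and gives an essential nonperipheral loop in Y of length at most L+o(1). For large n it must therefore be α, β or γ.

**The cover.** Map

$$\pi_1^{\rm orb}O_n=\langle x_1,x_2,x_3,x_4\mid x_1x_2x_3x_4,\ x_1^n,\ x_2^n,\ x_3^n\rangle$$

onto ℤ/n by x₁, x₃ ↦ 1 and x₂, x₄ ↦ −1. Let C be the corresponding cover. It has no cone points, and it has one boundary component, of length λ.

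The curves α and β map to 0, while γ maps to ±2 ≠ 0. The preceding classification gives (a). The boundary of O_n degenerates to a cusp, so it has embedded collars of width tending to infinity. These lift to C, which gives (c).

The n lifts of α cut C into two connected pieces. By the Riemann–Hurwitz formula both are planar, with n and n+1 boundary components. Killing the lifts of α therefore kills the fundamental groups of both pieces. What remains is the fundamental group of a graph with two vertices and n edges e_i, i ∈ ℤ/n.

An arc of β together with an arc of α encloses a single cone point, whose monodromy is ±1. So the lifts of β map to the cycles $e_ie_{i+1}^{-1}$, for all i. These normally generate the fundamental group of the graph, which proves (b). ∎

## 3. Sparse curve systems

Fix G and g₁, …, g_s as in Theorem D. A *system* consists of a closed surface F, a surjection ψ: π₁F → G, and finitely many closed curves on F with only transverse double points, subject to these conditions.

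- The complement of the union Λ of the curves consists of discs.
- There are s *marked* curves γ₁, …, γ_s, with ψ(γ_j) conjugate to g_j.
- The other curves, called *relators*, normally generate ker ψ.

The *crossing graph* Δ has a vertex for each curve and an edge for each double point. Loops and multiple edges are allowed.

**Lemma 2.** *For every positive integer D there is a system such that:*

- *all vertices of Δ have degree 1, 2 or 3, and the marked curves have degree 1;*
- *Δ has no cycle of length at most D;*
- *distinct vertices of degree other than 2 are at distance greater than D.*

*Proof.* A surface group of large genus surjects onto G, and the kernel is normally finitely generated because G is finitely presented. Draw normal generators, representatives of the g_j, and one small circle, all in general position.

If a complementary region is not a disc, choose an essential arc in it and extend the arc slightly at both ends. Add the boundary of a thin neighbourhood of this arc as a null-homotopic relator. After finitely many such steps we have a system.

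We next define a move that *splits* a curve c. Choose two points p, q on c that are not double points, and delete small discs around them. Glue the two boundary circles together, orientably, so that the two remaining arcs of c close up into two curves c′ and c″. Let μ be the glued circle and F′ the new surface. The curve μ crosses each of c′ and c″ once. The complementary regions only lose half-discs along their boundaries, so they remain discs.

Collapsing μ to a point gives F with p and q identified. Thus π₁F′/⟨⟨μ⟩⟩ = π₁F ∗ ℤ. The curve c″ involves the new generator exactly once, so

$$\pi_1F'/\langle\langle\mu,c''\rangle\rangle\cong\pi_1F.$$

Under this isomorphism c′ corresponds to c, and every other old curve corresponds to itself. We obtain a new system by declaring μ and c″ to be relators and giving c′ the role of c.

In Δ, the vertex c is replaced by the path c′–μ–c″. The edge-ends at c can be divided between c′ and c″ into any two complementary cyclic intervals, one of which may be empty. We use the move in three stages.

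1. Split each marked curve so that c′ receives no old edge-end. The marked curves now have degree 1, and every edge has a relator at one end.
2. Repeatedly split a relator of degree m ≥ 4 into relators of degrees 3 and m−1, until all degrees are at most 3.
3. Splitting a relator so that c″ receives exactly one edge-end subdivides that edge by two new vertices of degree 2. Do this D times along each edge of the graph obtained in stage 2.

The resulting graph has the stated properties. ∎

## 4. Proof of Theorem D

Take a system from Lemma 2 with D ≥ 400R. Give each relator length L and each γ_j length ℓ_j. Space the crossings equally along each curve, so that every edge of the graph Λ has length L/3, L/2, L or some ℓ_j.

### Thickening the curves

For each curve c and each crossing p on c, we define a *margin* u(c,p). Suppose c₀ has degree 3. Let c₀, c₁, c₂, c₃ be any of the three paths in Δ leaving it, and let p_i be the crossing of c_{i−1} with c_i. Put

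$$u(c_0,p_1)=0.64,\quad u(c_1,p_1)=1.18,\quad u(c_1,p_2)=0.74,\quad u(c_2,p_2)=1.04,\quad u(c_2,p_3)=0.88.$$

All other margins are 0.95. These prescriptions do not conflict, since D is large. They have two properties.

**(M1)** The length of each edge of Λ exceeds the sum of the margins at its ends by at least 0.003. Indeed, L/3 > 1.283 and L/2 > 1.924.

**(M2)** At a crossing p of c and c′, we have sinh u(c,p) · sinh u(c′,p) > 1. The pairs that occur are (0.64, 1.18), (0.74, 1.04), (0.88, 0.95) and (0.95, 0.95). The corresponding products exceed 1.008, 1.001, 1.09 and 1.2.

For each crossing p of c and c′, draw two perpendicular segments in ℍ² that bisect each other, of lengths 2u(c,p) and 2u(c′,p). Let Q_p be the region bounded by the four lines perpendicular to these segments at their endpoints. By (1) and (M2), these lines are at positive distance from one another.

For each edge of Λ, take the strip between two lines whose common perpendicular has length equal to the excess in (M1). Glue the regions and strips in the pattern of a regular neighbourhood W₀ of Λ in F, matching the endpoints of the segments and of the common perpendiculars.

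There are finitely many pieces, and the sides of each are at positive distance from one another. So the result is a complete hyperbolic surface, homeomorphic to the interior of W₀. In it, the curves of the system are closed geodesics of the prescribed lengths, meeting at right angles.

Every essential loop σ is homotopic to a cyclically reduced edge path in Λ. If this path has m edges, then σ must cross strips at least m times, so

$$\ell(\sigma)\ge 0.003\,m. \tag{2}$$

In particular there are no cusps. The convex core W is thus a compact surface with geodesic boundary, which we identify with W₀.

**Lemma 3.** *Let σ be a closed geodesic of W with ℓ(σ) ≤ R. Then ℓ(σ) ≥ L. Moreover, either ψ(σ) = 1, or ψ(σ) is conjugate to a power of some g_j with ℓ_j ≤ ℓ(σ).*

*Proof.* If the reduced edge path of σ never turns from one curve onto another, then σ is a power of a curve of the system, and the claim is clear.

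Otherwise, let T ⊂ Δ consist of the curves along which the path runs and the crossings at which it turns. This graph is connected, and by (2) it has at most D edges. So T is a tree containing at most one marked curve.

The path factors through the tree of circles obtained by joining the curves of T at the crossings of T. The fundamental group of that space is generated by one conjugate of each circle. Hence either ψ(σ) = 1, or T contains a marked curve γ_j and ψ(σ) is conjugate to a power of g_j.

To estimate ℓ(σ), cut the path at its turns into geodesic segments. Call a segment a *loop* if it starts and ends at the same crossing. A loop is at least as long as the curve carrying it. On each segment choose a point whose distance from each end is at least the margin there, as (M1) allows. On a loop, choose the midpoint.

Lift the path to ℍ² and erect perpendicular lines at the chosen points. By (1) and (M2), consecutive perpendiculars are disjoint. Their distance d satisfies cosh d = sinh x sinh y, where x and y are the distances from the two chosen points to the turn between them.

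The two neighbours of any perpendicular lie on opposite sides of it. Indeed, they are disjoint from it, and they meet the lines perpendicular to its segment at the two opposite ends. So the perpendiculars are nested, and

$$\ell(\sigma)\ \ge\ \sum_{\text{turns in one period}} d. \tag{3}$$

Consider a turn at an end of a loop carried by a curve of length λ ≥ L, so that x ≥ λ/2. We have two estimates.

- Always y ≥ 0.64, so cosh d ≥ sinh(L/2) sinh(0.64) > 3/2 = cosh(L/4). Thus d > L/4.
- If y ≥ 0.95, then sinh y > 1.09 > coth(L/2) ≥ coth(λ/2). Thus d > λ/2.

Every segment on a leaf of T is a loop. If T has at least three vertices, it has two nonadjacent leaves. These give four distinct turns with d > L/4. If T has two vertices, all segments are loops, and there are at least two turns with d > L/2. In both cases (3) gives ℓ(σ) > L.

Finally, if T contains γ_j, then γ_j is a leaf and the margin of its neighbour is 0.95. The two ends of a loop on γ_j each give d > ℓ_j/2, so ℓ(σ) > ℓ_j. ∎

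### Closing the surface

By Lemma 3 and R ≥ L, each component of ∂W has length at least L. Attach to it a cap from Lemma 1 with the same boundary length and with collar width R. Call the resulting closed hyperbolic surface Z.

Extend the identification W → W₀ to a map Z → F by sending each cap to the disc it replaces. The induced map on fundamental groups is onto, and its kernel is normally generated by the groups of the caps. Let φ be its composite with ψ.

Then ker φ is normally generated by the relators and the groups of the caps. By Lemma 1(b), it is generated by elements of length L. The curves γ_j give property 2.

A closed geodesic that crosses ∂W must traverse a collar, so it is longer than R. Thus every closed geodesic of length at most R lies in W or in a cap. Lemmas 3 and 1(a) now give property 3 and the rest of property 1. This proves Theorem D. ∎

## 5. Proof of Theorem A

**(1) ⇒ (2).** The Laplace spectrum determines the area and the Euler characteristic, hence the value of the constant curvature. By Huber's theorem [Bu, Ch. 9], it then determines the lengths of the closed geodesics. The minimum of the covering spectrum is half the least such length. The covering spectrum is finite because the fundamental group is finitely generated and only finitely many lengths lie below any bound.

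**(2) ⇒ (1).** By rescaling, assume that the common minimum is L/2. Choose L < t₁ < … < t_k, with k ≥ 1, so that every set 2A_i is contained in {L, t₁, …, t_k}.

We use a classical pair of binary codes (see [Co]):

$$E_0=\langle110000,\ 001100,\ 000011\rangle,\qquad E_1=\langle110000,\ 101000,\ 111111\rangle.$$

Each has one word of weight 0, three of weight 2, three of weight 4, and one of weight 6. The words of weight 2 generate E₀. In E₁ they generate a subgroup of index two, and together with 111111 they generate E₁.

Let $G=(\mathbb F_2^6\rtimes S_6)^k$. Define $H_i\le(\mathbb F_2^6)^k$ to be the product whose j-th factor is E₁ if t_j ∈ 2A_i, and E₀ otherwise. Two elements of $(\mathbb F_2^6)^k$ are conjugate in G exactly when they have the same weight in each factor. So each conjugacy class meets all the H_i in equally many elements.

Apply Theorem D with R = t_k and with the following 2k elements: in the j-th factor, the word 110000 with length L, and the word 111111 with length t_j. Let X_i be the cover of Z with fundamental group φ⁻¹(H_i). By Sunada's theorem, the X_i are mutually isospectral.

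For t < L, the group N_t(X_i) is trivial. For L ≤ t ≤ R, it contains the nontrivial group ker φ, and so is determined by its image in H_i.

All the prescribed elements have order two. By properties 2 and 3 of Theorem D, this image is generated by exactly the following elements:

- the words of weight 2 in the individual factors of H_i;
- the word 111111 in each factor j with t_j ≤ t.

The image is therefore a product. Each factor E₀ is fully generated from t = L on. A factor E₁ in position j contributes its index-two subgroup for t < t_j, and is fully generated for t ≥ t_j.

In particular N_R(X_i) = π₁X_i, so there are no jumps beyond R. The jumps occur exactly at L and at those t_j that belong to 2A_i. Hence CovSpec(X_i) = A_i. ∎

## 6. Proof of Theorem B

Let O be a torus with k ≥ 1 cone points, of orders m₁, …, m_k ≥ 2. Its orbifold group is

$$\Gamma=\langle a,b,c_1,\dots,c_k\mid aba^{-1}b^{-1}c_1\cdots c_k,\ c_1^{m_1},\dots,c_k^{m_k}\rangle.$$

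Let α be the simple closed curve represented by a.

**Lemma 4.** *There are hyperbolic structures O_ε on O such that, as ε → 0:*

- *(a) each fixed element carried by O∖α has bounded translation length, while ℓ(b) → ∞;*
- *(b) eventually ℓ(b) < ℓ(ba), and every other unoriented closed geodesic crossing α is longer than ba.*

*Proof.* Take a convex hyperbolic polygon Π₀ with two adjacent ideal vertices and k further vertices, of angles π/m_i. Let η be the side joining the ideal vertices. Move its line slightly outward, to distance ε/2 from the lines of the two adjacent sides, and truncate along the two common perpendiculars.

Double this polygon along all but the two new sides. The result P_ε is an annulus with k cone points and two boundary geodesics of length ε. The side η is an orthogeodesic joining these, of length d_ε → ∞. As ε → 0, P_ε converges to the double P₀ of Π₀. Each element of its group is a fixed word in converging reflections, so has bounded translation length.

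Remove from P_ε the two boundary collars bounded by equidistant curves of a small fixed length. Their width w_ε satisfies d_ε = 2w_ε + O(1). The remainder converges to P₀ minus two horoball neighbourhoods of the cusps. Folding P₀ onto Π₀ shows that η is the unique shortest path between these horoballs.

We claim that for small ε, every other orthogeodesic joining the two boundary components is longer than d_ε + ε. Suppose this fails along a sequence ε → 0. Each offending orthogeodesic begins and ends by crossing a collar radially. Its remaining part is thus at most ε longer than that of η, and so has bounded length. Along a subsequence these parts lie in a fixed homotopy class, different from that of η. They converge to a second shortest path between the horoballs, a contradiction.

Now glue the two boundary components with twist ε/4, so that they become α. Mark the result so that b is η closed up by the short arc of α. For the appropriate sign of the twist,

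$$\cosh\frac{\ell(ba^r)}2=\cosh\frac{d_\varepsilon}2\,\cosh\frac{(r-\frac14)\varepsilon}2\qquad(r\in\mathbb Z).$$

Among these curves, b is strictly the shortest and ba is strictly the second shortest. Also ℓ(ba) < d_ε + ε.

Any other closed geodesic that crosses α once is longer than d_ε + ε, by the claim. One that crosses α at least twice has length at least 4w_ε, which also exceeds d_ε + ε for small ε. ∎

Let Γ act transitively on a finite set Ω, with all cycles of each c_i of length m_i. The associated cover X_ε of O_ε is a closed hyperbolic surface, whose genus g satisfies

$$2g-2=|\Omega|\sum_i(1-1/m_i). \tag{4}$$

**Lemma 5.** *For small ε, the number ℓ(ba)/2 belongs to CovSpec(X_ε) if and only if*

> (∗) *some cycle of a on Ω contains a fixed point of ba but no fixed point of b.*

*Proof.* The lifts of α correspond to the cycles of a. Cut X_ε along them. By Lemma 4(a), for small ε the fundamental groups of the pieces are generated by elements shorter than b. The quotient of π₁X_ε by their normal closure is the fundamental group of the dual graph. Geodesics that cross no lift of α are trivial in this quotient.

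By Lemma 4(b), the remaining geodesics of length at most ℓ(ba) are the degree-one lifts of b and ba. These correspond to the fixed points of b and ba. The lift at a fixed point ω crosses the preimage of α exactly once, on the component given by the a-cycle of ω. It therefore maps to a one-edge loop of the dual graph.

Distinct one-edge loops are independent in the homology of the graph. So the lifts of ba enlarge the subgroup generated by shorter elements exactly when (∗) holds. ∎

By Sunada's theorem, it now suffices to find, in each genus, two actions with the same fixed-point counts, exactly one of which satisfies (∗). The underlying pairs of group actions are classical; those of degrees 7 and 8 are used in [Su, BT, Bu]. Permutations are composed from right to left.

**Genus 5 and genus at least 7.** The affine group of ℤ/8 acts on ℤ/8 in two ways:

$$x\mapsto ux+v\qquad\text{and}\qquad x\mapsto ux+v+4\chi(u).$$

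Here χ: (ℤ/8)^× → ℤ/2 is the character with χ(3) = χ(5) = 1. The fixed-point counts agree, since gcd(u−1, 8) divides 4 for u = 3, 5.

Let a, b, c₁ be the affine maps 5x, −x, 1−x. Let c₃, …, c_k consist of r copies of x+4 and r′ copies of x+2, where r, r′ ≥ 0. Choose c₂ of the form v−x, with v odd, so that c₁⋯c_k = 1. Since a and b commute, this defines two actions of Γ.

Both actions are transitive, since b and c₁ already act transitively. In both, every cycle of c_i has length equal to the order of c_i, which is 2 or 4. By (4), g = 5 + 2r + 3r′. This gives g = 5 and every g ≥ 7.

In the first action, b and ba both have fixed set {0,4}, so (∗) fails. In the second, b has fixed set {0,4} and ba has fixed set {2,6}. These are two different cycles of a, so (∗) holds.

**Genus 4 and genus 6.** Let p = 7 or 11, and let B ⊂ ℤ/p be the set of nonzero squares. Call B+i the *block* i. The point–block incidence matrix M satisfies MMᵀ = 2I+J for p = 7 and MMᵀ = 3I+2J for p = 11, where J is the all-ones matrix. So M is invertible. Hence any permutation of the points that preserves the set of blocks fixes equally many points and blocks.

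The table lists two such permutations for each p, with their induced actions on blocks.

| p | action on | a | b | fixed by b | fixed by ba | (∗) |
|---|---|---|---|---|---|---|
| 7 | points | (1 2 4)(3 6 5) | (0 2 4)(1 5 6) | 3 | 6 | fails |
| 7 | blocks | (1 2 4)(3 6 5) | (0 3 5)(1 2 6) | 4 | 5 | holds |
| 11 | points | (0 3 1)(4 10 6)(7 9 8) | (0 1 2)(3 8 10)(4 5 7) | 6, 9 | 1 | holds |
| 11 | blocks | (0 7 2)(3 6 5)(8 10 9) | (0 4 6)(1 2 3)(7 9 10) | 5, 8 | 10 | fails |

On points, aba⁻¹b⁻¹ equals (0 1 6 2 4 3 5) for p = 7 and (0 3 5 4 6 1 2 7 9 10 8) for p = 11. It is thus a p-cycle on points, and hence also on blocks. Take k = 1 and m₁ = p, and let c₁ be the inverse of this commutator. By (4), g = (p+1)/2, which is 4 or 6. This proves Theorem B. ∎

## 7. Proof of Theorem C

We use subgroups of a Heisenberg group, following [BGG]. Let q = 2ⁿ, and let G be 𝔽_q³ with product

$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').$$

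This group is generated by 2n elements. For an 𝔽₂-linear map T: 𝔽_q → 𝔽_q, put H_T = {(x, 0, Tx) : x ∈ 𝔽_q}.

Apart from the identity, H_T consists of one element of each conjugacy class {(x,0,z) : z ∈ 𝔽_q} with x ≠ 0. So these subgroups satisfy Sunada's condition. The conjugates of H_T are the groups H_{T+y}, where y ∈ 𝔽_q and (T+y)x = Tx + yx. We use the 2^{n(n−1)} maps T with T1 = 0.

**The base surface.** Fix an 𝔽₂-basis 1, e₂, …, e_n of 𝔽_q. Let S = {e₂, …, e_n} × 𝔽_q and m = |S| = (n−1)q. Take a surface Σ of genus 2n with 3m boundary circles. Close it up by attaching a pair of pants P_s for each s ∈ S. The result Z has genus 2n+2m.

There is a homomorphism π₁Z → G with the following two properties.

- It is surjective on π₁Σ.
- For s = (x,z), it sends the boundary loops α_s, β_s, γ_s of P_s to (1,0,0), (x,0,z), (x+1,0,z).

Indeed, each such triple consists of commuting involutions with product 1. On each of the 2n handles of Σ, send one standard generator to a generator of G and the other to 1. The assignments agree along the gluing circles, so they extend to π₁Z.

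Extend these boundary curves to a pants decomposition of Z. Choose a hyperbolic metric in which all α_s and β_s have length 1, the γ_s have distinct lengths λ_s ∈ (1, 3/2), and the other pants curves have length 3/2. Since 3/2 < 2 arcsinh 1, the only closed geodesics shorter than 3/2 are the α_s, β_s and γ_s.

**The covers.** Let X_T be the cover of Z associated with H_T. These surfaces are mutually isospectral, of genus 1 + q²(2n+2m−1) ≤ 2nq³. We claim that, for s = (x,z),

$$\lambda_s/2\in\operatorname{CovSpec}(X_T)\iff Tx\ne z. \tag{5}$$

At a point of G/H_T with stabilizer H_{T+y}, the loops α_s, β_s, γ_s lift to closed loops under the respective conditions

$$y=0,\qquad Tx+yx=z,\qquad Tx+y(x+1)=z.$$

Suppose Tx = z. The third condition forces y = 0, and then all three hold. So every degree-one lift of γ_s bounds a pair of pants together with two curves of length 1. There is no jump at λ_s.

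Suppose Tx ≠ z. The third condition holds for some y ≠ 0, where the first fails. The corresponding component over P_s is a double cover, with two degree-one lifts γ′ and γ″ of γ_s in its boundary. The preimage of Σ is connected. So some closed curve crosses each of γ′ and γ″ once and crosses no other component of the preimage of ∂Σ. The mod 2 intersection number with this curve vanishes on N_{<λ_s}(X_T) but not on γ′. There is a jump at λ_s.

This proves (5). The covering spectrum of X_T therefore determines Te₂, …, Te_n, and hence T. ∎
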